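# A computer-free proof of Müller's counterexample to Thompson's derangement problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller showed by computer that ${}^3D_4(2)$ has a primitive action with two distinct points such that no derangement maps the first to the second. We give a short proof by hand. The relevant coset has a closed form, and one determinant identity shows that 48 of its 52 elements have order 13.

## 1. Introduction

Problem 8.75 of the Kourovka Notebook [5], attributed to Thompson, asks whether in a finite primitive group every point can be mapped to every other point by an element without fixed points. Müller proved that this holds for almost simple groups with socle $\mathrm{PSL}_2(q)$ [8], but fails in general [7].

**Theorem (Müller).** *The group $G={}^3D_4(2)$, of order $2^{12}\cdot3^4\cdot7^2\cdot13$, has a primitive action on a set $\Omega$ of size $4{,}064{,}256$ with the following property. There are distinct $\alpha,\beta\in\Omega$ such that every $g\in G$ with $\alpha^g=\beta$ fixes a point of $\Omega$.*

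To my knowledge, the only previous proof is the one in [7]. It takes two generators of $G$ in $\mathrm{GL}_8(\mathbb F_8)$ and defines five further elements as words in them. A program then verifies seven conditions, one of which consists of 48 thirteenth powers of $8\times8$ matrices.

**What is new.** We replace the words by a formula and the machine verification by an identity. In a suitable basis the point stabiliser is $H=\langle s,y\rangle$, with $s$ diagonal and $y$ a permutation matrix. The required coset is $Hx$, where
$$x=J+\omega g+\omega^2g^{-1}.$$
Here $J$ is the all-ones matrix, $g$ is a permutation matrix, and $\omega$ is a primitive cube root of unity. We show that $s^mx$ has the same characteristic polynomial as $s^m$, which explains the elements of order 13. The numerical work consists of a few congruences modulo 13 and the principal minors of two $4\times4$ circulants. All of it appears below.

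The subgroup $13{:}4$ and the shape of the coset (48 elements of order 13, and four in a quaternion group) are Müller's discoveries. The symmetry of order 3 in [7, Remark (c)] suggested our model of $G$. No result of [7] is used in the proof.

Besides the standard description of $\mathrm{Spin}_8$ by triality, recalled in §2, and the isomorphism $\mathrm{PGU}_3(2)\cong3^2\rtimes\mathrm{SL}_2(3)$, we use two known facts.

* **Lang–Steinberg** [6, §21]. Composing a Steinberg endomorphism of a connected linear algebraic group with an inner automorphism replaces its fixed group by a conjugate.
* **Kleidman** [4]. The simple group ${}^3D_4(2)$ has a maximal subgroup $C_{13}\rtimes C_4$. Hence its Sylow 13-normalisers are maximal of order 52. This fact is also used in [7].

## 2. The group

Let $k=\overline{\mathbb F}_2$, and let $\omega\in k$ satisfy $\omega^2+\omega+1=0$. Let $V$ be the space of $3\times3$ matrices over $k$ of trace zero. For $A,B\in V$, let $n(A)$ be the coefficient of $\lambda$ in $\det(\lambda I+A)$, and put
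$$A*B=\omega AB+\omega^2BA+\operatorname{tr}(AB)I .$$
This is the Okubo algebra, an eight-dimensional symmetric composition algebra with norm $n$ [2, §3]. Write $\mathrm{SO}(V)$ for the identity component of $\mathrm O(V,n)$, which has index 2.

The principle of triality, valid in every characteristic ([2, Theorem 4.1]; see also [1, §8]), says that
$$\mathrm{Spin}(V,n)\cong\{(h_0,h_1,h_2)\in\mathrm{SO}(V)^3:\ h_0(A*B)=h_1A*h_2B\ \text{ for all }A,B\},$$
and that the cyclic shift of triples is an outer automorphism of order 3.

**A basis.** We use the usual graded basis of $V$ (cf. [3]). Let $Z=\operatorname{diag}(1,\omega,\omega^2)$, and let $X$ be the cyclic permutation matrix with $ZX=\omega XZ$. For $a=(p,q)\in\mathbb F_3^2$ put $e_a=\omega^{-pq}X^pZ^q$. Then
$$e_ae_b=\omega^{[a,b]}e_{a+b},\qquad\text{where } [a,b]=\det(a,b).\tag{1}$$
The eight matrices $e_a$ with $a\ne0$ form a basis of $V$, and we write all linear maps of $V$ in this basis. They satisfy $n(e_a)=0$, and the polar form of $n$ is $\operatorname{tr}(AB)$. So (1) gives
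$$n\Big(\sum v_ae_a\Big)=\sum_{\{a,-a\}}v_av_{-a},\qquad e_a*e_b=\begin{cases}e_{a+b}&\text{if } b=a\text{ or }[a,b]=1,\\0&\text{otherwise.}\end{cases}\tag{2}$$

Let $K\cong\mathrm{PGL}_3(k)$ be the group of maps $A\mapsto BAB^{-1}$ of $V$, where $B\in\mathrm{GL}_3(k)$. It preserves $*$ and $n$. Being connected, it lies in $\mathrm{SO}(V)$.

We identify $g\in\mathrm{SL}_2(3)$ with the permutation matrix $e_a\mapsto e_{ga}$. By (1), this map is an automorphism of the full matrix algebra, hence inner. Thus $\mathrm{SL}_2(3)\le K$. Define $y,z\in\mathrm{SL}_2(3)$ by
$$y(p,q)=(-q,p),\qquad z=y^2 ,$$
so that $ze_a=e_{-a}$.

**The twist.** For $h\in\mathrm{GL}(V)$, let $\bar h$ be obtained by squaring all entries, and put
$$h'=y\,\bar h\,y^{-1}.$$
By (2), the product and the norm are defined over $\mathbb F_2$, and the norm is split over $\mathbb F_2$. Hence
$$(h_0,h_1,h_2)\mapsto(h_2',h_0',h_1')$$
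is a composite of the split Frobenius map of $\mathrm{Spin}_8$ over $\mathbb F_2$, an outer automorphism of order 3, and conjugation by $(y,y,y)$. By Lang–Steinberg and the definition of the triality groups [6, §22], its fixed group is ${}^3D_4(2)$. The fixed triples have the form $(h,h',h'')$ with $h'''=h$. We may therefore take
$$G=\{h\in\mathrm{SO}(V):\ h'''=h,\ \ h(A*B)=h'A*h''B\ \text{ for all }A,B\}.\tag{3}$$

**Lemma 1.** *If $h\in K$ has order 4 and $h'=h$, then $h\in G$, and $h$ is conjugate in $G$ to $y$.*

*Proof.* The group $K_0=\{h\in K:h'=h\}$ contains $y$, and it lies in $G$ by (3).

For a $3\times3$ matrix $A$, let $A^\dagger$ be its transpose with all entries squared. Since $e_a^\dagger=e_a^{-1}=e_{-a}$, we have $z\bar hz=\dagger\circ h\circ\dagger^{-1}$. So $h\mapsto z\bar hz$ acts on $K\cong\mathrm{PGL}_3(k)$ as $B\mapsto(B^\dagger)^{-1}$, with fixed group $\mathrm{PGU}_3(2)$. It differs from $h\mapsto h'$ by conjugation by $yz\in K$. By Lang–Steinberg,
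$$K_0\cong\mathrm{PGU}_3(2)\cong3^2\rtimes\mathrm{SL}_2(3).$$
The elements of order 4 in $\mathrm{SL}_2(3)$ form one conjugacy class. By Sylow's theorem, the same holds in $K_0$. ∎

## 3. The point stabiliser

Fix $\zeta\in k$ of order 13. Define $s$ by $se_a=\zeta^{\ell(a)}e_a$, where $\ell(a)\in\mathbb Z/13$ is given by
$$\begin{array}{c|cccc|cccc}
a&(1,0)&(0,1)&(-1,0)&(0,-1)&(1,1)&(-1,1)&(-1,-1)&(1,-1)\\\hline
\ell(a)&1&5&-1&-5&-4&6&4&-6
\end{array}$$
The two halves of the table are the cycles of $y$. We have $\ell(ya)=5\ell(a)$ and $\ell(-a)=-\ell(a)$.

**Lemma 2.** *The group $H=\langle s,y\rangle=\langle s\rangle\rtimes\langle y\rangle$ is a maximal subgroup of $G$ of order 52.*

*Proof.* The map $s$ preserves $n$ and has odd order 13, so $s\in\mathrm{SO}(V)$. From $y^{-1}sy=s^5$ we get $ysy^{-1}=s^8$. Since $\bar s=s^2$, it follows that
$$s'=s^3,\qquad s''=s^9,\qquad s'''=s.$$
By (2) and (3), $s$ lies in $G$ provided that
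$$\ell(a+b)=3\ell(a)+9\ell(b)\qquad\text{whenever } b=a\text{ or }[a,b]=1.$$
For $b=a$ this reads $-\ell(a)=12\ell(a)$, which holds. For $[a,b]=1$, apply a power of $y$ to assume that $a=(1,0)$ or $a=(1,1)$. The six cases are:
$$\begin{array}{c|c|c|c}
a&b&3\ell(a)+9\ell(b)&\ell(a+b)\\\hline
(1,0)&(-1,1),\ (0,1),\ (1,1)&57,\ 48,\ -33&5,\ -4,\ 6\\
(1,1)&(-1,0),\ (0,1),\ (1,-1)&-21,\ 33,\ -66&5,\ -6,\ -1
\end{array}$$
The last two columns agree modulo 13, so $s\in G$.

Thus $H$ is a subgroup of order 52 normalising the Sylow 13-subgroup $\langle s\rangle$. By Kleidman's result it is maximal. ∎

## 4. The coset

Let $Q$ be the quaternion subgroup of $\mathrm{SL}_2(3)$. Each of the four elements $g\in Q\setminus\langle y\rangle$ satisfies $g^2=z$ and $ygy^{-1}=g^{-1}$. For these $g$, put
$$x_g=J+\omega g+\omega^2g^{-1},$$
where $J$ is the $8\times8$ all-ones matrix. Since $yJ=J$ and $yg^{-1}=(yg)^{-1}$, we have $yx_g=x_{yg}$.

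**Lemma 3.** *Each $x_g$ lies in $G$ and is conjugate in $G$ to $y$.*

*Proof.* Let $P=\sum_{a\in\mathbb F_3^2}e_a$. By (1),
$$e_bP=\sum_{c\in\mathbb F_3^2}\omega^{[b,c]}e_c=Pe_{-b}.$$
Summing over $b$ gives $P^2=9e_0=I$. So $U=\omega I+\omega^2P$ satisfies $U^2=I$. For $b\ne0$,
$$Ue_bU=\omega^2e_b+\omega e_{-b}+(e_bP+Pe_b)=\omega^2e_b+\omega e_{-b}+\sum_{c\ne0,\pm b}e_c .$$
Hence conjugation by $U$ is the involution $u=J+\omega I+\omega^2z\in K$. It commutes with $g$, and $x_g=gu$. Therefore $x_g\in K$ and $x_g^2=z$, so $x_g$ has order 4. Finally,
$$x_g'=y\,(J+\omega^2g+\omega g^{-1})\,y^{-1}=x_g ,$$
and Lemma 1 applies. ∎

**Lemma 4.** *Let $t=\operatorname{diag}(t_a)$ with $t_{-a}=t_a^{-1}$. Let $\tau_1,\dots,\tau_4$ be the numbers $t_a+t_a^{-1}$, one for each pair $\{a,-a\}$. Then*
$$\det(\lambda I+tx_g)=\det(\lambda I+t)+(\lambda^6+\lambda^2)\sum_{i<j}\tau_i\tau_j .$$

*Proof.* Order the basis along the two cycles $(a,\,ga,\,-a,\,-ga)$ of $g$. Let $\tau_1,\tau_2$ belong to the first cycle and $\tau_3,\tau_4$ to the second. Put
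$$S_1=\tau_1+\tau_2,\quad R_1=\tau_1\tau_2,\quad S_2=\tau_3+\tau_4,\quad R_2=\tau_3\tau_4,\quad\mu=\lambda+\lambda^{-1}.$$
Since $\det t=1$, we have $\det(\lambda I+tx_g)=\det(N+J)$, where $N=\lambda t^{-1}+\omega g+\omega^2g^{-1}$.

The matrix $N$ is block diagonal with two blocks $N_i=\lambda D_i+C$. Each $D_i$ has the form $\operatorname{diag}(\theta,\eta,\theta^{-1},\eta^{-1})$. With $J_4$ the $4\times4$ all-ones matrix,
$$C=\begin{pmatrix}0&\omega^2&0&\omega\\\omega&0&\omega^2&0\\0&\omega&0&\omega^2\\\omega^2&0&\omega&0\end{pmatrix},\qquad C+J_4=\begin{pmatrix}1&\omega&1&\omega^2\\\omega^2&1&\omega&1\\1&\omega^2&1&\omega\\\omega&1&\omega^2&1\end{pmatrix}.$$
The nonzero principal minors of $C$ are its determinant and the four $2\times2$ minors on cyclically adjacent indices, and these all equal 1. The principal minors of $C+J_4$ of sizes $1,2,3,4$ equal $1,0,1,1$ respectively. Expanding in principal minors gives
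$$\begin{aligned}
\det N_i&=\lambda^4+R_i\lambda^2+1&&=\lambda^2(\mu^2+R_i),\\
\det(N_i+J_4)&=\lambda^4+S_i(\lambda^3+\lambda)+1&&=\lambda^2(\mu^2+S_i\mu).
\end{aligned}$$

By the matrix determinant lemma over $k(\lambda)$, the quantity $\det(N+J)/\det N-1$ is the sum of the entries of $N^{-1}$. It is therefore additive over diagonal blocks. In characteristic 2 this yields
$$\begin{aligned}
\det(N+J)&=\det(N_1+J_4)\det N_2+\det N_1\det(N_2+J_4)+\det N_1\det N_2\\
&=\lambda^4\big(\mu^4+(S_1+S_2)\mu^3+(S_1R_2+S_2R_1)\mu+R_1R_2\big).
\end{aligned}$$
On the other hand,
$$\det(\lambda I+t)=\lambda^4\prod_{i=1}^4(\mu+\tau_i)=\lambda^4(\mu^2+S_1\mu+R_1)(\mu^2+S_2\mu+R_2).$$
The two expressions differ by $\lambda^4\mu^2(R_1+R_2+S_1S_2)=(\lambda^6+\lambda^2)\sum_{i<j}\tau_i\tau_j$. ∎

## 5. Proof of the theorem

By Lemma 2, $G$ acts primitively on the set $\Omega$ of the $|G|/52=4{,}064{,}256$ right cosets of $H$. An element fixes a point exactly when it lies in a conjugate of $H$.

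Let $x$ be one of the $x_g$, and put $\alpha=H$ and $\beta=Hx$. These points are distinct, because $H$ consists of monomial matrices and $x$ has no zero entry. Since $yx_g=x_{yg}$, the set of elements mapping $\alpha$ to $\beta$ is
$$Hx=\{s^mx_g:\ 0\le m\le12,\ \ g\in Q\setminus\langle y\rangle\}.$$

If $m=0$, the element is conjugate to $y\in H$ by Lemma 3.

Let $m\ne0$. Put $\xi=\zeta^m$ and $c_i=\xi^i+\xi^{-i}$, so that $c_ic_j=c_{i+j}+c_{i-j}$. For $t=s^m$, the four numbers in Lemma 4 are $c_1,c_4,c_5,c_6$. Up to sign modulo 13, the six pairs from $\{1,4,5,6\}$ have
$$\text{sums }\ 5,6,6,4,3,2\qquad\text{and differences }\ 3,4,5,1,2,1 .$$
Each of $1,\dots,6$ occurs exactly twice, so $\sum_{i<j}\tau_i\tau_j=2(c_1+\dots+c_6)=0$.

By Lemma 4, $s^mx_g$ has the same characteristic polynomial as $s^m$. Its roots $\xi^{\pm1},\xi^{\pm4},\xi^{\pm5},\xi^{\pm6}$ are eight distinct 13th roots of unity. Hence $s^mx_g$ is diagonalisable and has order 13. By Sylow's theorem it lies in a conjugate of $\langle s\rangle\le H$.

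Thus every element of $G$ mapping $\alpha$ to $\beta$ fixes a point of $\Omega$. ∎
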